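# Sharp geometric conditions for the well-posedness of mixed Robin problems on manifolds with bounded geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammann, Große and Nistor proved that mixed Dirichlet–Robin problems satisfying the strong Legendre condition are well-posed in $L^2$-Sobolev spaces on manifolds of bounded geometry and finite width. We replace finite width by a necessary and sufficient isoperimetric condition. We show that finite width is instead the exact condition for a larger class of systems, which includes linear elasticity. We then extend the theory to $L^p$, in a range of $p$ whose dependence on the volume growth is sharp on every manifold. In particular, for any $p\ne2$, the theorem of Ammann, Große and Nistor holds in $L^p$ if and only if the volume growth is uniformly subexponential.

## 1. Introduction

### 1.1 Setting

Let $M$ be a Riemannian manifold of dimension $m\ge2$ with possibly empty boundary and bounded geometry, as in [AGN]. Fix an open and closed set $\partial_DM\subset\partial M$. *Totally bounded* means smooth and bounded together with all covariant derivatives. All bundles are Hermitian and carry a metric connection with totally bounded curvature. We write $\Delta=\nabla^*\nabla$ and $\|\cdot\|=\|\cdot\|_{L^2}$. Throughout, $1<p<\infty$.

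A *problem* consists of the following data:

- a bundle $E$;
- an orthogonal splitting $E|_{\partial M}=E_0\oplus E_1$ with totally bounded projections $\Pi_0,\Pi_1$, such that $E_0=E$ over $\partial_DM$;
- a form on $\mathcal V=\{u\in H^1(M;E):\Pi_0u|_{\partial M}=0\}$,
$$\mathcal B(u,v)=\int_M\big[a(\nabla u,\nabla v)+(Qu,v)+(u,Q_1v)\big]+\int_{\partial M}(bu,v).$$

Here $Q,Q_1$ are differential operators of order at most one on $E$, and $b$ is such an operator on $E_1$. All coefficients lie in $W^{\ell,\infty}$ for some $\ell\ge1$. In [AGN, Theorem 1.1], and in all scalar problems below, $E_0=0$ off $\partial_DM$.

A pair $F=(f,f')$ acts on $\mathcal V$ by $\langle F,v\rangle=\int_M(f,v)+\int_{\partial M}(f',v)$. Integration by parts gives $\mathcal B(u,v)=\langle\mathcal Pu,v\rangle$, where $\mathcal Pu=(Pu,\ \Pi_1\partial_\nu^Pu+bu)$. Put
$$\mathcal X^{k,p}=\{u\in W^{k+1,p}(M;E):\Pi_0u|_{\partial M}=0\},\qquad \mathcal Y^{k,p}=W^{k-1,p}(M;E)\oplus W^{k-1/p,p}(\partial M;E_1).$$
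The problem is **$L^p$-well-posed** if $\mathcal P:\mathcal X^{k,p}\to\mathcal Y^{k,p}$ is an isomorphism for all integers $1\le k\le\ell$.

### 1.2 Known results

Theorem 1.1 of Ammann, Große and Nistor [AGN] gives $L^2$-well-posedness under four hypotheses:

1. *Finite width:* the distance to $A=\partial_DM\sqcup\partial_RM$ is bounded, where $\partial_RM$ is open and closed in $\partial M$.
2. *Strong Legendre condition:* $\operatorname{Re}a(\zeta,\zeta)\ge\gamma|\zeta|^2$ with $\gamma>0$.
3. $\operatorname{Re}b\ge0$, and $\operatorname{Re}b\ge\epsilon>0$ on $\partial_RM$.
4. $\operatorname{Re}\int_M((Q+Q_1)u,u)\ge-\delta\|u\|_{H^1}^2$ with $\delta$ small.

The authors point out that hypothesis 2 is often too restrictive for systems. Große and Nistor [GN, Theorem 7.7] treat general splittings, again under finite width and the strong Legendre condition. Große, Kohr and Nistor [GKN] prove regularity, unique continuation and some invertibility results for the deformation Laplacian on manifolds without boundary. Amann's $L^p$ theory [Am] yields invertibility after adding a large constant to $P$.

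On manifolds without boundary, uniformly subexponential growth implies $p$-independence of the spectrum (Kordyukov [Ko], Shubin [Sh], Sturm [St]). For Laplacians on manifolds of exponential growth, $L^p$ resolvent bounds in terms of the growth rate are known and are attained on hyperbolic space; see Taylor [Ta] and Charalambous–Lu [CL].

### 1.3 New results

Fix a totally bounded function $\beta\ge0$ on $\partial M$ with $\beta=1$ on $\partial_DM$. The setting of [AGN] is $\beta=1_A$. For a first order operator $D$ from $E$ to another bundle, put
$$\mathcal E_D(u)=\|Du\|^2+\int_{\partial M}\beta|u|^2 .$$
We call $D$ *uniformly $\mathbb C$-elliptic* if its coefficients are totally bounded and its symbol satisfies $|\sigma_D(\xi)e|\ge c|\xi||e|$ for all complex covectors $\xi$, with a fixed $c>0$.

A problem is of **Korn type** if, for some such $D$ and some $\gamma>0$,
$$\operatorname{Re}\mathcal B(u,u)\ge\gamma\,\mathcal E_D(u)\qquad(u\in\mathcal V).\tag{1}$$
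It is of **Legendre type** if (1) holds with $D=\nabla$.

We call $\beta$ **thick** if $\inf_{x\in M}\int_{B(x,R)\cap\partial M}\beta>0$ for some $R$. For $\beta=1_A$ this is exactly finite width. Define the Cheeger constant and the growth rate by
$$h=\inf_{0\ne f\in \mathrm{Lip}_c(M)}\frac{\int_M|\nabla f|+\int_{\partial M}\beta|f|}{\int_M|f|},\qquad \kappa=\limsup_{R\to\infty}\frac1R\log\sup_x\operatorname{vol}B(x,R)<\infty .$$

**Theorem A.**

1. All problems of Legendre type are $L^2$-well-posed if and only if $h>0$.
2. All problems of Korn type are $L^2$-well-posed if and only if $\beta$ is thick.
3. For each fixed $p\neq2$, the following are equivalent:
   - all problems of Legendre type are $L^p$-well-posed;
   - all problems of Korn type are $L^p$-well-posed;
   - $\beta$ is thick and $\kappa=0$.

The sufficiency statements also hold for bounded measurable $\beta$. They remain true if $\delta\|u\|_{H^1}^2$ is subtracted from the right side of (1), for $\delta$ small in terms of $M,\beta,D,\gamma$.

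Thickness implies $h>0$, by Propositions 1 and 3 below. So each of parts 1 and 2 contains [AGN, Theorem 1.1]. Both extensions are strict:

- The exterior of a ball in hyperbolic space has infinite width. There $\operatorname{div}\partial_r\ge m-1$, so $h\ge m-1$ for every $\beta$.
- The Lamé form $\int 2\mu|\operatorname{sym}\nabla u|^2+\lambda|\operatorname{div}u|^2+\int_{\partial M}\beta|u|^2$, with $\mu>0$ and $\lambda\ge0$, violates the strong Legendre condition. It is of Korn type because $|\operatorname{sym}(\xi\otimes e)|^2\ge\frac12|\xi|^2|e|^2$ for complex vectors.

When $\kappa>0$, each individual problem is still well-posed for an interval of exponents. For real Lipschitz $\psi$ and compactly supported $v$, put $\mathcal B_\psi(u,v)=\mathcal B(e^{-\psi}u,e^\psi v)$. By the Leibniz rule and the trace theorem, $\operatorname{Lip}\psi\le\alpha$ implies
$$|\mathcal B_\psi(u,v)-\mathcal B(u,v)|\le C(\alpha+\alpha^2)\|u\|_{H^1}\|v\|_{H^1}.$$
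Thus $\mathcal B_\psi$ defines a bounded map $\mathcal V\to\mathcal V^*$. Suppose that $\mathcal B$ is invertible. Let $\eta$ be the supremum of those $\alpha$ for which the maps $\mathcal B_\psi$ with $\operatorname{Lip}\psi\le\alpha$ have uniformly bounded inverses. A Neumann series shows that $\eta>0$.

**Theorem B.** Suppose that $\mathcal B:\mathcal V\to\mathcal V^*$ is invertible and satisfies Gårding's inequality $\operatorname{Re}\mathcal B(u,u)\ge c\|u\|_{H^1}^2-C\|u\|^2$. Then the problem is $L^p$-well-posed whenever
$$\kappa\,\Big|\frac1p-\frac12\Big|<\eta .\tag{2}$$

Give scalar Schrödinger operators the boundary conditions $u=0$ on $\partial_DM$ and $\partial_\nu u+\beta u=0$ elsewhere. Suppose such an operator has a real potential and $L^2$-spectrum in $[\lambda,\infty)$, with $\lambda>0$. Then
$$\operatorname{Re}\mathcal B_\psi(u,u)=\mathcal B(u,u)-\int|\nabla\psi|^2|u|^2\ge(1-\alpha^2/\lambda)\,\mathcal B(u,u).$$
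Hence $\eta\ge\sqrt\lambda$, and Theorem B applies when $\kappa|1/p-1/2|<\sqrt\lambda$. This threshold is sharp on every manifold.

**Theorem C.** Suppose $0<\sqrt\lambda<\kappa|1/p-1/2|$. There is a real, totally bounded $V$ such that $\Delta+V\ge0$ in $L^2$ and:

1. The problem for $\Delta+V+\lambda$ is not $L^p$-well-posed.
2. There are $\omega,z\in\mathbb C$ with $\operatorname{Re}\omega>0$ and $\operatorname{Re}(\omega(V+z))\ge0$ such that the problem for $\omega(\Delta+V+z)$, with $b=\omega\beta$, is not $L^p$-well-posed.

The problem in part 2 is of Legendre type. For $\beta=1_A$ it satisfies hypotheses 2–4 of [AGN] with $\delta=0$. For $\partial M=\emptyset$, Theorem C is a converse to the $p$-independence theorems cited above. To my knowledge this converse is new as well. We make no claim about the case of equality in (2).

Theorem B adapts the weighted estimates of the $p$-independence literature to boundary problems for systems. The main new construction is the proof of Theorem C.

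## 2. Uniform charts

We use the following standard facts; see [Sc, GS] and [GN, §2]. For every small $r>0$ there is an atlas of normal and Fermi charts with centres $x_i$ and radii comparable to $r$. We use unitary frames, adapted to $E_0\oplus E_1$ along the boundary. The metric, its inverse and the connection coefficients are then uniformly bounded with all derivatives.

After dilating the coordinates, write $tU_i$ ($0<t\le4$) for the coordinate ball $\{|x|<t\}$ or half-ball $\{|x|<t,\ x_m\ge0\}$. The atlas can be chosen so that:

- The sets $\frac12U_i$ cover $M$. The sets $4U_i$ have bounded overlap and diameter at most $1$.
- There is a uniformly smooth partition of unity $\chi_i\ge0$, with $\chi_i$ supported in $U_i$ and $\chi_i\ge c$ on $\frac12U_i$.
- The norms of $\mathcal X^{k,p}$ and $\mathcal Y^{k,p}$ are equivalent to the $\ell^p$-sums of the localized norms.

Constants $c,C>0$ may depend on $r$, but never on $i$. Write $i\sim j$ if $U_i\cap U_j\ne\emptyset$. In that case $\operatorname{vol}(2U_i\cap2U_j)\ge c$.

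The number of centres in $B(x,R)$ lies between $c\operatorname{vol}B(x,R-1)$ and $C\operatorname{vol}B(x,R+1)$. Hence
$$\sup_x\sum_ie^{-Kd(x,x_i)}<\infty\qquad\text{for every }K>\kappa .\tag{3}$$

## 3. Coercivity

In this section $\beta$ need only be bounded and measurable. The first proposition adapts the arguments of Cheeger, Buser and Kanai.

**Proposition 1.** If $h>0$, then $\|u\|_{H^1}^2\le C\mathcal E_\nabla(u)$ on $H^1(M;E)$. Conversely, if this inequality holds for scalar functions vanishing on $\partial_DM$, then $h>0$.

*Proof.* Take $u$ smooth with compact support, and put $f=|u|^2$ in the definition of $h$. This gives
$$h\|u\|^2\le2\|u\|\|\nabla u\|+\int_{\partial M}\beta|u|^2,$$
and the first claim follows by density.

For the converse, let $T$ be a uniform collar of $\partial_DM$. Integration along normals gives $\int_T|u|^2\le C\mathcal E_\nabla(u)$. Cutting off in $T$ therefore extends the assumed inequality to all scalar $u\in H^1$.

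Let $0\le f\in\mathrm{Lip}_c(M)$, let $f_i$ be its mean on $2U_i$, and put $u=\sum\sqrt{f_i}\,\chi_i$. Then $\int f\le C\sum f_i\le C\|u\|^2$ and $u^2\le\sum f_i\chi_i$. On $U_i$ we have
$$|\nabla u|^2\le C\sum_{j\sim i}\big|\sqrt{f_j}-\sqrt{f_i}\big|^2\le C\sum_{j\sim i}|f_j-f_i| .$$
The local Poincaré and trace inequalities give
$$\int_{2U_i}|f-f_i|+\int_{2U_i\cap\partial M}|f-f_i|\le C\int_{2U_i}|\nabla f| .$$
In particular, $|f_i-f_j|\le C\int_{2U_i\cup2U_j}|\nabla f|$ for $i\sim j$. Summing, we obtain
$$\int f\le C\mathcal E_\nabla(u)\le C\Big(\int|\nabla f|+\int_{\partial M}\beta f\Big).\qquad\square$$

We next use a theorem of Smith [Sm]. If $D$ is a first order $\mathbb C$-elliptic operator with constant coefficients and $\Omega$ is a bounded Lipschitz domain, then
$$\|u\|_{H^1(\Omega)}\le C\big(\|Du\|_{L^2(\Omega)}+\|u\|_{L^2(\Omega)}\big).\tag{4}$$
By freezing coefficients, (4) also holds if $D$ has smooth coefficients and is $\mathbb C$-elliptic on $\overline\Omega$.

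**Lemma 2.** Let $D$ be uniformly $\mathbb C$-elliptic and let $\epsilon>0$. Let $\nu$ be a measure on $2U_i$ of mass at least $\epsilon$. Suppose it has density at most $1/\epsilon$ with respect to either volume or the surface measure of $\partial M$. Then, uniformly in $i$ and $\nu$,
$$\|u\|_{H^1(2U_i)}^2\le C\Big(\|Du\|_{L^2(2U_i)}^2+\int|u|^2d\nu\Big).$$

*Proof.* Suppose not. In coordinates, on a fixed open ball or half-ball $\Omega$, we obtain $D_n,\nu_n,u_n$ with
$$\|u_n\|_{H^1}=1,\qquad\|D_nu_n\|^2+\int|u_n|^2d\nu_n\to0.$$
After passing to a subsequence:

- the coefficients of $D_n$ converge in $C^\infty(\overline\Omega)$ to those of a $\mathbb C$-elliptic operator $D_\infty=\sum A^j\partial_j+A^0$;
- the $\nu_n$ are all of the same kind, and their densities converge weak-$*$ to the density of a measure $\nu\ne0$;
- $u_n$ converges in $L^2$.

By (4) for $D_\infty$, we have $u_n\to u$ in $H^1$. Thus $u\neq0$, $D_\infty u=0$ and $\int|u|^2d\nu=0$. By ellipticity, $u$ is smooth in $\Omega$. We show that $u=0$ by the classical prolongation argument.

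Fix $x\in\overline\Omega$. The maximal minors of $A(\xi)=\sum A^j(x)\xi_j$ have no common complex zero other than $0$. By the Nullstellensatz and Cramer's rule, there is $N$ such that, for every $|\alpha|=N$,
$$\xi^\alpha I=C_\alpha(\xi)A(\xi)$$
with $C_\alpha$ a homogeneous matrix polynomial of degree $N-1$. Hence the linear map
$$(u_\alpha)_{|\alpha|=N}\longmapsto\Big(\sum_jA^j(x)u_{\alpha'+e_j}\Big)_{|\alpha'|=N-1}$$
is injective. Injectivity is an open condition in $x$ and persists when $N$ increases. By compactness it holds on all of $\overline\Omega$ for every large $N$.

Differentiating $D_\infty u=0$ now gives $|\partial J|\le C_N|J|$ for the jet $J=(\partial^\alpha u)_{|\alpha|<N}$. Apply Gronwall's inequality on segments in the convex set $\Omega$. It shows that $u\in C^\infty(\overline\Omega)$, and that $u=0$ if $u$ vanishes to infinite order at one point of $\overline\Omega$.

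If $u$ vanishes on a set of positive volume, then all its derivatives vanish almost everywhere on that set. If $u$ vanishes on a subset of positive area of the flat face, the same holds for all tangential derivatives. Since $A^m$ is injective, the equation can be solved for $\partial_mu$, and induction gives the vanishing of all derivatives. In both cases $u=0$, a contradiction. $\square$

We identify vector fields with one-forms.

**Proposition 3.**

(a) If $\beta$ is thick and $D$ is uniformly $\mathbb C$-elliptic, then $\|u\|^2_{H^1}\le C\mathcal E_D(u)$ on $H^1(M;E)$.

(b) If $\beta$ is not thick, there is a real, totally bounded vector field $X$ such that this inequality fails for $D=\nabla-X$ on scalar functions vanishing on $\partial_DM$. If also $\kappa=0$, one can take $X=0$.

*Proof.* (a) By thickness, every $i$ is joined by a chain $i=i_0\sim\dots\sim i_n$ of uniformly bounded length to an index with $\int_{U_{i_n}\cap\partial M}\beta\ge c$. For $l<n$, apply Lemma 2 on $2U_{i_l}$ with $\nu$ the volume measure of $2U_{i_l}\cap2U_{i_{l+1}}$. On the last chart, apply it with $\nu$ equal to $\beta$ times surface measure. For a fixed $R'$, this gives
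$$\|u\|^2_{H^1(U_i)}\le C\Big(\int_{B(x_i,R')}|Du|^2+\int_{B(x_i,R')\cap\partial M}\beta|u|^2\Big).$$
These balls have bounded overlap, so we may sum over $i$.

(b) Choose $o_n$ with $\int_{B(o_n,n+1)\cap\partial M}\beta\to0$. For large $n$, the ball $B(o_n,n)$ misses $\partial_DM$. Put $d_n=d(o_n,\cdot)$ and $\zeta_n=\min(1,(n-d_n)_+)$. Let $K>\kappa$.

The functions $u_n=\zeta_ne^{-Kd_n}$ satisfy $\|u_n\|\ge c$ and $\mathcal E_\nabla(u_n)\le2K^2\|u_n\|^2+o(1)$. If $\kappa=0$, then $K$ is arbitrarily small, which proves the last claim.

For a $K$-Lipschitz function $\Phi_0$, put $\Phi=\sum\Phi_0(x_i)\chi_i$ and $X=\nabla\Phi$. Then $|\Phi-\Phi_0|\le K$, the field $X$ is totally bounded, and $De^\Phi=0$ for $D=\nabla-X$. We choose $\Phi_0$ in one of two ways.

Suppose some ball $B(o,R)$ contains infinitely many $o_n$. Then $\beta=0$ almost everywhere on the boundary of the component of $o$. Take $\Phi_0=-Kd(o,\cdot)$ on that component and $0$ elsewhere. The restriction of $e^\Phi$ to the component lies in $H^1$ and has $\mathcal E_D=0$.

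Otherwise, pass to a subsequence and relabel so that the balls $B(o_n,n+1)$ are disjoint. Take $\Phi_0=K\sum_n(n-d_n)_+$ and $u_n=\zeta_ne^{\Phi-Kn}$. Then $u_n\le C$, $\|u_n\|\ge c$, and
$$\mathcal E_D(u_n)\le Ce^{-2Kn}\operatorname{vol}B(o_n,n)+o(1)\to0.\qquad\square$$

## 4. Proof of Theorem B

### 4.1 Local theory

Fix $p$ and $k\le\ell$. A *weak solution* with data $F\in\mathcal Y^{1,2}$ is a $u\in\mathcal V$ with $\mathcal B(u,\cdot)=\langle F,\cdot\rangle$.

**Lemma 4.** Assume Gårding's inequality. If the scale $r$ of the atlas is small enough, the following hold uniformly in $i$.

(a) Let $q,s\in\{2,p\}$ and $j\in\{1,k\}$. Let $\zeta,\zeta'$ be cutoffs supported in $3U_i$, fixed in the dilated coordinates, with $\zeta'=1$ near $\operatorname{supp}\zeta$. Suppose $u\in W^{2,q}(3U_i)$, $\Pi_0u|_{\partial M}=0$ and $\zeta'\mathcal Pu\in\mathcal Y^{j,s}$. Then $\zeta u\in\mathcal X^{j,s}$ and
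$$\|\zeta u\|_{\mathcal X^{j,s}}\le C\big(\|\zeta'\mathcal Pu\|_{\mathcal Y^{j,s}}+\|u\|_{W^{1,q}(3U_i)}\big).$$

(b) Weak solutions are locally in $H^2$, up to the boundary.

(c) If $F\in\mathcal Y^{1,p}$ is supported in $U_i$, there is $w$ supported in $3U_i$, depending linearly on $F$, with
$$\|w\|_{\mathcal X^{1,p}}+\|F-\mathcal Pw\|_{\mathcal Y^{1,2}}\le C\|F\|_{\mathcal Y^{1,p}}.$$

*Proof.* We first construct an invertible model problem for each chart. Let $\mathcal B_i^0$ be the form on $\mathbb R^m$ or $\mathbb R^m_+$ given by $a$ and the principal part of $b$, both frozen at $x_i$. Insert $t^{1-m/2}u(x/t)$ into Gårding's inequality and let $t\to0$. This gives
$$\operatorname{Re}\mathcal B^0_i(u,u)\ge c\|\partial u\|^2\tag{5}$$
for smooth compactly supported $u$ satisfying the Dirichlet condition. The constant is independent of $i$ and $r$.

Let $\Sigma=(\mathbb R/10\mathbb Z)^{m-1}\times[0,10]$. Impose the full Dirichlet condition at the top. At the bottom, impose $\Pi_0u=0$ for a boundary chart and the full Dirichlet condition for an interior chart. Given a smooth periodic $u$ satisfying these conditions, apply (5) to $\phi(x'/L)u$ with $0\neq\phi\in C_c^\infty(\mathbb R^{m-1})$. Divide by $L^{m-1}$ and let $L\to\infty$. Then (5) holds on $\Sigma$, so $\mathcal B_i^0$ is strongly coercive there.

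By classical elliptic theory, such a form defines isomorphisms $\mathcal X^{j,t}(\Sigma)\to\mathcal Y^{j,t}(\Sigma)$ for all $j\ge1$ and $1<t<\infty$. Indeed, coercivity implies ellipticity and the complementing condition, and smooth data have smooth solutions. The kernel is trivial by Fourier expansion in $x'$. The $L^t$ estimates of [ADN] and density then give the claim. The bounded constant coefficient forms satisfying (5) with a fixed $c$ make up a compact set. So for each $(j,t)$ the inverses are uniformly bounded.

In dilated coordinates, and after multiplication by a constant, the coefficients of $\mathcal B$ differ from those of $\mathcal B_i^0$ by $O(r)$ in $W^{k,\infty}(4U_i)$. Place $4U_i$ in $\Sigma$, in the middle or with its flat face at the bottom. Multiply the difference of the coefficients by a cutoff equal to $1$ on $3U_i$ and supported in $4U_i$.

This gives a problem $\mathcal P_i$ on $\Sigma$ that agrees with $\mathcal P$ on $3U_i$, up to multiplication by volume densities. For small $r$ its form is strongly coercive. By a Neumann series, $\mathcal P_i$ is also uniformly invertible for any prescribed finite set of pairs $(j,t)$ with $j\le k$. The inverses are consistent because $\Sigma$ is compact.

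For a cutoff $\chi$ supported in $3U_i$ we have
$$\mathcal P_i(\chi u)=\chi\mathcal Pu+[\mathcal P,\chi]u,\qquad[\mathcal P,\chi]:W^{j,t}\to\mathcal Y^{j,t}\quad(1\le j\le k).\tag{6}$$

For (a), choose exponents $\min(q,s)=t_0\le\dots\le t_n=s$ with $1/t_l-1/t_{l+1}<1/m$. Apply (6) with nested cutoffs, using the embeddings $W^{2,t_l}\subset W^{1,t_{l+1}}$. This gives the bound in $W^{2,s}$. Each further application of (6) gains one derivative, until $W^{j+1,s}$ is reached.

For (b), identity (6) holds weakly, with right side in $\mathcal Y^{1,2}$. By uniqueness of weak solutions on $\Sigma$, we have $\chi u\in H^2$.

For (c), put $w_0=\mathcal P_i^{-1}F$ and $w=\chi w_0$, where $\chi=1$ on $2U_i$. Then $F-\mathcal Pw=-[\mathcal P,\chi]w_0$. Near $\operatorname{supp}\nabla\chi$ we have $\mathcal Pw_0=0$, so (a) bounds $w_0$ in $H^2$ there. $\square$

### 4.2 From weighted estimates to $\ell^p$

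Assume the hypotheses of Theorem B. All constants are uniform over the components of $M$, so we may assume that $M$ is connected. By (2), we can choose $K>\kappa$ with
$$\alpha:=K\,|1/p-1/2|<\eta.$$
The next lemma combines Combes–Thomas weights with the majorant idea of Rubio de Francia's extrapolation theorem.

**Lemma 5.** Let $F'=\sum F_i'$ be a finite sum, with $F_i'\in\mathcal Y^{1,2}$ supported in $3U_i$. Let $v$ be the weak solution with data $F'$. Put $a_i=\|F_i'\|_{\mathcal Y^{1,2}}$ and $v_i=\|v\|_{H^1(3U_i)}$. Then $\sum v_i^p\le C\sum a_i^p$.

*Proof.* Let $\psi$ be bounded and $\alpha$-Lipschitz. Then
$$|\mathcal B_\psi(e^\psi v,\phi)|=|\langle F',e^\psi\phi\rangle|\le C\sum_i e^{\psi(x_i)}a_i\|\phi\|_{H^1(3U_i)} .$$
Since $\alpha<\eta$, it follows that
$$\sum e^{2\psi(x_i)}v_i^2\le C\sum e^{2\psi(x_i)}a_i^2 .\tag{7}$$
Truncation and Fatou's lemma extend (7) to all $\alpha$-Lipschitz $\psi$.

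We may assume $v\neq0$. For a nonzero nonnegative sequence $(s_j)\in\ell^p$, put
$$S(x)=\sum_js_j^pe^{-Kd(x,x_j)},\qquad S_i=S(x_i).$$
Then $\log S$ is $K$-Lipschitz, $S_i\ge s_i^p$, and $\sum S_i\le C\sum s_i^p$ by (3). Taking $\psi=(\frac12-\frac1p)\log S$ in (7) gives
$$\sum S_i^{1-2/p}v_i^2\le C\sum S_i^{1-2/p}a_i^2 .\tag{8}$$

If $p<2$, take $s_i=a_i$. The right side of (8) is then at most $C\sum S_i$. Hölder's inequality gives
$$\sum v_i^p\le\Big(\sum S_i^{1-2/p}v_i^2\Big)^{p/2}\Big(\sum S_i\Big)^{1-p/2}\le C\sum a_i^p .$$

If $p\ge2$, take $s_i=v_i$, which lies in $\ell^2\subset\ell^p$. Then
$$\sum v_i^p\le\sum S_i^{1-2/p}v_i^2\le C\Big(\sum v_i^p\Big)^{1-2/p}\Big(\sum a_i^p\Big)^{2/p}.$$
The claim follows in both cases. $\square$

### 4.3 Existence and uniqueness

*Existence.* Let $F\in\mathcal Y^{k,p}$ have compact support. Apply Lemma 4(c) to each $\chi_iF$ to obtain $w_i$, and put $F_i'=\chi_iF-\mathcal Pw_i$. With $v$ as in Lemma 5, set $u=v+\sum w_i$.

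Let $q=\min(2,p)$. By Lemma 4(b), $u$ is locally in $W^{2,q}$ and $\mathcal Pu=F$. Lemmas 4(c) and 5 give
$$\sum_i\|u\|_{W^{1,q}(3U_i)}^p\le C\|F\|^p_{\mathcal Y^{k,p}}.$$
Apply Lemma 4(a) with $(j,s)=(k,p)$ and sum the $p$-th powers. This gives $\|u\|_{\mathcal X^{k,p}}\le C\|F\|_{\mathcal Y^{k,p}}$. Compactly supported data are dense, so $\mathcal P$ has a bounded right inverse.

*Uniqueness.* Let $u\in\mathcal X^{k,p}$ satisfy $\mathcal Pu=0$. By Lemma 4(a), the sequence $\|u\|_{H^2(U_i)}$ lies in $\ell^p$. If $p\le2$, then $u\in\mathcal V$, and hence $u=0$.

If $p>2$, fix $o\in M$ and put $\psi=-\alpha\, d(o,\cdot)$. Since $2\alpha p/(p-2)=K$, Hölder's inequality and (3) show that $e^\psi u\in\mathcal V$. We have $\mathcal B_\psi(e^\psi u,\phi)=0$ for compactly supported $\phi$, hence for all $\phi\in\mathcal V$. As $\mathcal B_\psi$ is invertible, $u=0$. This proves Theorem B. $\square$

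We record one more consequence of Lemma 4. It does not require (2).

**Lemma 6.** Suppose $\mathcal B$ is strongly coercive and $\mathcal P:\mathcal X^{1,p}\to\mathcal Y^{1,p}$ is an isomorphism. For $f\in C_c^\infty$, the section $\mathcal P^{-1}(f,0)$ is the weak solution with data $(f,0)$.

*Proof.* If $p\le2$, Lemma 4(a) and $\ell^p\subset\ell^2$ show that $\mathcal P^{-1}(f,0)\in H^2$. If $p\ge2$, Lemma 4(a),(b) and $\ell^2\subset\ell^p$ show that the weak solution lies in $\mathcal X^{1,p}$. In either case uniqueness gives the claim. $\square$

## 5. Proof of Theorem C

We join the centre of a large ball to $N\approx e^{\kappa R}$ points by shortest paths, and let $\rho$ be the smoothed density of these paths. We choose $V$ so that $\sqrt\rho$ is almost a ground state. Positive solutions then follow $\sqrt\rho$ along the paths, up to a factor $e^{-\sqrt\lambda R}$. This produces an $L^p$ norm of order $N^{1/p-1/2}e^{-\sqrt\lambda R}$.

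We take $p<2$ and treat $p$ and its conjugate $p'$ together. Put $\theta=1/p-1/2$. Fix $\epsilon>0$ with
$$\mu:=(1+\epsilon)^2\sqrt{\lambda+\epsilon}<\kappa\theta .$$
Constants below do not depend on the ball.

### Step 1. Paths and their density

For small $s>0$, let $\pi$ retract $M$ onto $M'=\{d(\cdot,\partial M)\ge4s\}$ along normal geodesics. If $\partial M=\emptyset$, let $\pi$ be the identity. The map $\pi$ moves points by at most $4s$ and multiplies lengths by at most $1+Cs$.

For $x\in M'$, let $\varphi_x$ be the density of the image under $\exp_x$ of a probability measure $c_s\vartheta(|\xi|/s)^4d\xi$. Here $\vartheta\ge0$ is a smooth even bump supported in $(-1,1)$. The functions $\varphi_x$ are supported in $B(x,s)$, are uniformly smooth, and satisfy $|\nabla\varphi_x|\le C\varphi_x^{3/4}$.

Put $\bar w(x)=\int\varphi_xw$; this is the Greene–Wu smoothing. To differentiate $\bar w$, move $\xi$ by parallel transport. The resulting Jacobi fields along $\tau\mapsto\exp_x(\tau\xi)$ have $J'(0)=0$, so $|J(1)|\le(1+Cs^2)|J(0)|$. We can therefore fix $s$ so that $\pi$ multiplies lengths by at most $1+\epsilon$ and
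$$|\nabla\bar w(x)|\le(1+\epsilon)\int\varphi_x|\nabla w| .$$

Consider a ball $B(o,R)$, and label the chart centres in it $x_1,\dots,x_N$. Let $\gamma_j$ be the image under $\pi$ of a unit speed shortest path from $o$ to $x_j$, followed by a rest of duration $1$ at $\pi(x_j)$. Define
$$\sigma=\frac1N\sum_j(\gamma_j)_*dt,\qquad\rho=\int\varphi_x\,d\sigma(x),\qquad g=\frac1N\sum_j\varphi_{\pi(x_j)} .$$
The function $\rho$ is smooth, with compact support at distance at least $3s$ from $\partial M$. Because the original paths are shortest, each $\gamma_j$ spends a bounded time in any ball of radius $s$. Thus
$$g\le\rho\le C,\quad\int\rho\le R+1,\quad\int g=1,\quad g\le C/N,\quad\operatorname{vol}(\operatorname{supp}g)\le CN.\tag{9}$$
Integrating $\nabla\bar w$ along the paths gives
$$\bar w(\pi o)-\int gw\le(1+\epsilon)^2\int\rho|\nabla w|\tag{10}$$
for every real $w$ that is smooth on the interior of the component of $o$.

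### Step 2. A bounded approximation of $\nabla\log\sqrt\rho$

Fix $K>\kappa$ and put $e_x=\sum_ie^{-Kd(x,x_i)}\chi_i$. Then $e_x\ge c$ on $B(x,s)$, $|\nabla^je_x|\le C_je_x$, and $\int e_x\le C$ by (3). Hence $\tilde\rho=\int e_x\,d\sigma(x)$ satisfies $\sigma(B(y,s))\le C\tilde\rho(y)$ and
$$\int\tilde\rho\le C(R+1),\qquad|\nabla^j\rho|+|\nabla^j\tilde\rho|\le C_j\tilde\rho,\qquad|\nabla\rho|\le C\rho^{3/4}\tilde\rho^{1/4}.$$
The last bound follows from Hölder's inequality applied to $\int\varphi_x^{3/4}d\sigma(x)$.

For $t>0$, define
$$Z=\frac{\nabla\rho}{2\rho},\qquad Z^t=\frac{\nabla\rho}{2(\rho+t\tilde\rho)},$$
both taken to be $0$ where $\rho=0$. For fixed $t$, the field $Z^t$ is totally bounded, with bounds independent of the ball. Using $\rho+t\tilde\rho\ge2\sqrt{t\rho\tilde\rho}$, we get
$$\rho|Z^t-Z|^2=\frac{|\nabla\rho|^2}{4\rho}\Big(\frac{t\tilde\rho}{\rho+t\tilde\rho}\Big)^2\le C\sqrt{\rho\tilde\rho}\;\frac{t\tilde\rho}{\rho+t\tilde\rho}\le C\sqrt t\,\tilde\rho .$$
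Fix $t$ so small that $\int\rho|Z^t-Z|^2\le\frac\epsilon4(R+1)$ for every ball.

### Step 3. One potential for a sequence of balls

By the definition of $\kappa$, there are balls $B(o_n,R_n)$ with $R_n\to\infty$ and $R_n^{-1}\log N_n\to\kappa$. We attach the index $n$ to the objects constructed above. Let $n(i)$ be the least $n$ for which $\operatorname{supp}\rho_n$ meets $U_i$. Put
$$X=\sum_i\chi_iZ^t_{n(i)},\qquad V=|X|^2+\operatorname{div}X,$$
omitting those $i$ for which there is no such $n$. Then $X$ and $V$ are totally bounded, and $X$ vanishes near $\partial M$.

The set $L_n=\bigcup_{n(i)<n}U_i$ has finite volume and depends only on the first $n-1$ balls. On $\operatorname{supp}\rho_n\setminus L_n$ we have $X=Z_n^t$. So if the balls are chosen inductively with $R_n$ large enough, then
$$\int\rho_n|X-Z_n|^2\le\frac\epsilon2(R_n+1)+C\operatorname{vol}L_n\le\epsilon(R_n+1).\tag{11}$$

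Let $H$ be the self-adjoint realization of $\Delta+V$ with our boundary conditions. Integration by parts shows that its form is $\mathcal E_{\nabla-X}$. Thus $H\ge0$, and the form of $H+z$ is strongly coercive whenever $\operatorname{Re}z>0$.

### Step 4. A lower bound for the resolvent

Fix $n$ and drop it from the notation. Choose a smooth $f$ with $0\le f\le1$, equal to $1$ on $B(\pi o,2s)$ and supported in $B(\pi o,3s)$. Let $u=(H+\lambda)^{-1}f$.

Testing the equation with the negative part of $u$ shows that $u\ge0$. With $\Lambda=\|V\|_\infty+\lambda$, we then have $(\Delta+\Lambda)u\ge f$. By interior regularity and the strong maximum principle, $u$ is smooth and positive on the interior of the component of $o$.

Let $f_0$ be a uniformly smooth cutoff equal to $1$ on $B(\pi o,s)$ and supported in $B(\pi o,2s)$. For a small uniform $c>0$, we have $(\Delta+\Lambda)(u-cf_0)\ge0$ on $B(\pi o,2s)$. The maximum principle gives
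$$u\ge c\quad\text{on }B(\pi o,s).\tag{12}$$

We now use a Picone identity. Put $Y=\nabla\log u$ and test the equation with $\rho/u$. We have
$$\nabla u\cdot\nabla(\rho/u)=\rho\big(|Z|^2-|Y-Z|^2\big),\qquad\int V\rho=\int\rho\big(|X-Z|^2-|Z|^2\big).$$
Since $\int f\rho/u\ge0$, it follows from (9) and (11) that
$$\int\rho|Y-Z|^2\le\lambda\int\rho+\int\rho|X-Z|^2\le(\lambda+\epsilon)(R+1).$$
By Cauchy–Schwarz,
$$\int\rho|Y-Z|\le\sqrt{\lambda+\epsilon}\,(R+1).\tag{13}$$

Apply (10) to $w_\tau=\log u-\frac12\log(\rho+\tau)$, where $0<\tau\le1$. We use three facts:

- By (9) and (12), $\bar w_\tau(\pi o)\ge-C$.
- By (9) and Jensen's inequality, $\int g\log(\rho+\tau)\ge\int g\log g\ge-\log(CN)$.
- By dominated convergence, $\int\rho|\nabla w_\tau|\to\int\rho|Y-Z|$ as $\tau\to0$.

Together with (13) and a second use of Jensen's inequality, they give
$$\log\int gu\ \ge\ \int g\log u\ \ge\ -\tfrac12\log N-\mu(R+1)-C.\tag{14}$$

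### Step 5. Conclusion

Consider the holomorphic functions
$$G_n(z)=N_n^{1/p}\int g_n\,(H+z)^{-1}f_n\qquad(\operatorname{Re}z>0).$$
By (14),
$$\liminf_n R_n^{-1}\log|G_n(\lambda)|\ge\kappa\theta-\mu>0.\tag{15}$$

We have $\|f_n\|_{L^p}\le C$, and (9) gives $\|g_n\|_{L^{p'}}\le CN_n^{-1/p}$. Since $H$ is real and symmetric, $f_n$ and $g_n$ can be exchanged in the integral. Lemma 6 therefore gives:

> If the problem for $\Delta+V+z$ is $L^p$-well-posed or $L^{p'}$-well-posed, then $\sup_n|G_n(z)|<\infty$.

With (15), this proves part 1.

On the circle $|z-\lambda|=\lambda/2$, the $L^2$ resolvent bound and $\|g_n\|\le CN_n^{-1/2}$ give $|G_n(z)|\le CN_n^\theta$. So the functions $R_n^{-1}\log^+|G_n|$ are uniformly bounded there.

Suppose $\sup_n|G_n(z)|$ were finite for every nonreal $z$ on the circle. By dominated convergence, the means of $R_n^{-1}\log^+|G_n|$ over the circle would tend to $0$. These functions are subharmonic, so this contradicts (15). Hence there is a nonreal $z$ for which $\Delta+V+z$ is neither $L^p$-well-posed nor $L^{p'}$-well-posed.

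Put $\omega=\tau-i\operatorname{sgn}(\operatorname{Im}z)$ with $\tau>0$ small. Then
$$\operatorname{Re}\big(\omega(V+z)\big)=\tau(V+\operatorname{Re}z)+|\operatorname{Im}z|\ge0 .$$
Multiplying a form by $\omega$ does not affect well-posedness. This proves part 2. $\square$

## 6. Proof of Theorem A

*Sufficiency.* Proposition 1 or Proposition 3(a) turns (1) into $\operatorname{Re}\mathcal B(u,u)\ge c\|u\|^2_{H^1}$. Strong coercivity survives the subtraction of $\delta\|u\|_{H^1}^2$ for $\delta<c$. By the Lax–Milgram lemma, Theorem B applies. Condition (2) always holds for $p=2$, and it holds for every $p$ if $\kappa=0$.

*Necessity.* Let $X$ be a real, totally bounded vector field. Consider the scalar problem with form $\mathcal E_{\nabla-X}$, and let $H\ge0$ be its self-adjoint operator. This problem is of Korn type, and it is of Legendre type if $X=0$. We claim that if it is $L^p$-well-posed for some $p$, then
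$$\|u\|_{H^1}^2\le C\,\mathcal E_{\nabla-X}(u)\qquad(u\in\mathcal V).\tag{16}$$

Indeed, for small $\tau>0$ the problems for $H+\tau$ then have uniformly bounded inverses $\mathcal Y^{1,p}\to\mathcal X^{1,p}$. By Lemma 6, the resolvents $(H+\tau)^{-1}$ are uniformly bounded on $L^p$. By duality and interpolation they are uniformly bounded on $L^2$. Hence $H\ge c>0$, which together with Gårding's inequality gives (16).

Necessity in part 1 follows from (16) with $X=0$ and Proposition 1. Necessity in part 2 follows from (16) and Proposition 3(b).

For part 3, every problem of Legendre type is of Korn type. So it remains to consider the case where all problems of Legendre type are $L^p$-well-posed for some $p\ne2$. Part 2 of Theorem C then forces $\kappa=0$. Finally, (16) with $X=0$ and the last statement of Proposition 3(b) show that $\beta$ is thick. $\square$
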